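\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Nearest points and the relative volume inequality]{Nearest points and the relative volume inequality for asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the relative volume inequality of Li, Qing and Shi, which bounds the volumes of geodesic spheres and balls in an asymptotically hyperbolic manifold from below by the Yamabe constant of the conformal infinity. We estimate the scalar curvature of a level set of a defining function at just one point, the one nearest to the center of the balls, and we choose the defining function by means of a first eigenfunction on the boundary. The proof needs no analysis of the cut locus, no distributional inequality and no expansion of the metric. It also lowers the required regularity of the compactification from $C^3$ to $C^2$.
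\end{abstract}

\maketitle

\section{Introduction}

A basic question about conformally compact Einstein manifolds, prompted by the AdS/CFT correspondence, is how much of the interior geometry is controlled by the conformal infinity. The first answers were rigidity theorems, which say that the round sphere bounds only the hyperbolic space \cite{AD,Q}. The main theorem of Li, Qing and Shi \cite[Theorem 1.5]{LQS} is a quantitative answer, from which they deduce both rigidity in all dimensions and a curvature pinching estimate. Our purpose is to give a simpler proof of that theorem. We write AH for asymptotically hyperbolic and $Y$ for the Yamabe constant; the definitions are in Section \ref{Sect:prelim}.

\begin{thm}\label{main}
Let $(X^n,g^+)$, $n\geq 3$, be AH of $C^2$ regularity, with $Y(\partial X,[\hat g])>0$. Let $t$ be the distance from a point $p\in X$, and suppose that
\begin{equation}\label{hyp}
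\Ric[g^+]\geq -(n-1)g^+\quad\text{and}\quad R[g^+]+n(n-1)=o(e^{-2t}).
\end{equation}
Then for every $T>0$,
\begin{equation}\label{volume}
\left(\frac{Y(\partial X,[\hat g])}{Y(\mathbb S^{n-1},[g_{\mathbb S}])}\right)^{\frac{n-1}2}
\leq\frac{\Vol(\partial B_{g^+}(p,T))}{\Vol(\partial B_{g_{\mathbb H}}(0,T))}
\leq\frac{\Vol(B_{g^+}(p,T))}{\Vol(B_{g_{\mathbb H}}(0,T))}\leq 1.
\end{equation}
\end{thm}

The statement in \cite{LQS} assumes $C^3$ regularity. As there, one gets rigidity at once.

\begin{cor}\label{rigidity}
If in addition the conformal infinity is the round conformal sphere, then $(X^n,g^+)$ is isometric to the hyperbolic space.
\end{cor}

Only the first inequality in \eqref{volume} is at issue, the others being the Bishop--Gromov theorem. The approach to it is due to Dutta and Javaheri \cite{DJ}, following Shi and Tian \cite{ST}. Put $m=n-1$ and let $x$ be a defining function. The function $f=2e^{-t}/x$ has boundary values, and $\int_{\partial X}f^m$ measures the volume of large balls. So the task is to show
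\begin{equation}\label{goal}
Y(\partial X,[\hat g])\leq m(m-1)\Big(\int_{\partial X}f^m\,dv[\hat g]\Big)^{\frac2m}.
\end{equation}

The earlier proofs known to us insert $f^{(m-2)/2}$ into the Yamabe quotient, and must then cope with the second derivatives of the nonsmooth function $t$. In \cite[Sections 5 and 6]{LQS} this is done through the fine structure of the cut locus and a study of the Riccati equation. A much simpler way was found recently by Mazurowski, Wang, Yao and Zhou \cite{MWYZ}, who treat Einstein metrics in dimension four (see also \cite{Loren}). Their method, as set out in \cite[Sections 3--5]{MWYZ}, starts from a geodesic defining function and the expansion of the metric. They prove Lipschitz estimates for $\log f$ up to the boundary, rewrite the distributional Laplacian comparison in the collar, and carry it to the boundary by means of a singular differential inequality in $x$.

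We do not use $f$ as a test function, and we need to know only that it is continuous. If \eqref{goal} fails, a first eigenfunction gives a metric $e^{2\phi}\hat g$ whose scalar curvature exceeds $m(m-1)e^{-2\phi}f^2$ at \emph{every} point of a boundary component. It is therefore enough to prove the opposite inequality at \emph{one} point. For this we take a level set of $e^\phi x$ and its point nearest to $p$. There the second variation of length bounds the mean curvature, whether or not the point lies in the cut locus, and the Gauss equation then bounds the scalar curvature. This removes the geodesic defining function, the expansion of the metric, the tangential gradient estimate and the whole distributional argument. We do not obtain the weak differential inequality for $f$ found in \cite{MWYZ}, but Theorem \ref{main} does not require it.

The separate ingredients have earlier sources. Lemma \ref{extension} is a weaker, linear version of the estimate along geodesics in \cite{DJ} and \cite[Lemma 4.1]{LQS}. The use of balls instead of spheres in Lemma \ref{balls} is taken from \cite[Section 5]{MWYZ}. Playing the mean curvature of level sets near infinity against the Ricci bound goes back to Witten and Yau \cite{WY} and Cai and Galloway \cite{CG}; see also \cite{Jin}. The comparison in Lemma \ref{nearest} is the one behind Kasue's inradius estimate \cite{Kasue}, and using a first eigenfunction to get a pointwise bound on scalar curvature is classical \cite{KW}. What appears to be new is their combination, with a defining function adapted to $f$, to prove \eqref{goal}.

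Section \ref{Sect:prelim} fixes the notation. In Section \ref{Sect:distance} we extend $f$ to the boundary and relate it to volume. In Section \ref{Sect:nearest} we prove the estimate at nearest points and then Theorem \ref{main}.

\section{Preliminaries}\label{Sect:prelim}

Throughout, $X^n$ is the interior of a smooth compact connected manifold $\overline X$ with boundary, $m=n-1$, and $\omega_m$ is the volume of the unit sphere $\mathbb S^m$. A defining function is a smooth function $x$ on $\overline X$ with $x>0$ in $X$, and $x=0$, $dx\neq0$ on $\partial X$.

\begin{defn}
A Riemannian metric $g^+$ on $X$ is AH of $C^2$ regularity if, for a defining function $x$, the metric $\bar g=x^2g^+$ extends to a $C^2$ metric on $\overline X$ with $|dx|_{\bar g}=1$ on $\partial X$.
\end{defn}

This then holds for every defining function, and $g^+$ is complete. We fix any defining function $x$ and let $\hat g$ be the metric induced by $\bar g$ on $\partial X$. For $m\geq3$ we put $c_m=\frac{4(m-1)}{m-2}$ and
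\[
Y(\partial X,[\hat g])=\inf_{0\neq u\in C^\infty(\partial X)}
\frac{\int_{\partial X}(c_m|du|^2+R[\hat g]u^2)\,dv[\hat g]}{\|u\|^2_{L^{2m/(m-2)}}}.
\]
For $m=2$ we put $Y(\partial X,[\hat g])=\int_{\partial X}R[\hat g]\,dv[\hat g]$. In both cases $Y(\mathbb S^m,[g_{\mathbb S}])=m(m-1)\omega_m^{2/m}$ (see \cite{LP} for $m\geq3$).

We use the Bishop--Gromov theorem in the following form (cf. \cite[Chapter III]{Chavel}). Suppose that $\Ric[g^+]\geq-mg^+$, and denote by $a(T)$ and $b(T)$ the ratios in \eqref{volume} for spheres and for balls. Then $a$ is nonincreasing and $a\leq1$. Moreover $b\equiv1$ only for the hyperbolic space. Since $b(T)$ is the average of $a$ over $(0,T)$ with the weight $\sinh^m$, the two ratios have a common limit $\Theta$ as $T\to\infty$, and
\begin{equation}\label{BG}
\Theta\leq a(T)\leq b(T)\leq1\quad\text{for all }T>0.
\end{equation}

We need one computation at infinity. Here $\nabla$ refers to $g^+$ and $\bar\nabla$ to $\bar g$, and tensors are measured with $g^+$ unless otherwise indicated.

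\begin{lem}\label{hessian}
Let $(X^n,g^+)$ be AH of $C^2$ regularity, let $x$ be any defining function, and put $w=1/x$. Then $\nabla w=-\bar\nabla x$ and, uniformly on $X$,
\begin{equation}\label{hess}
\nabla^2w=w\,g^++O(1).
\end{equation}
In particular, the mean curvature of $\{x=\epsilon\}$, for the normal pointing toward $\partial X$, is $m+O(\epsilon)$.
\end{lem}

\begin{proof}
The first identity is immediate from $g^+=x^{-2}\bar g$. The conformal change of the Hessian gives
\begin{align*}
\nabla^2w&=\bar\nabla^2w+x^{-1}\big(dx\otimes dw+dw\otimes dx-\langle dx,dw\rangle_{\bar g}\,\bar g\big)\\
&=|dx|^2_{\bar g}\,w\,g^+-x^{-2}\bar\nabla^2x.
\end{align*}
This proves \eqref{hess}, because $|dx|^2_{\bar g}=1+O(x)$ and $|x^{-2}\bar\nabla^2x|=|\bar\nabla^2x|_{\bar g}$ is bounded. Finally $|\nabla w|=w|dx|_{\bar g}$, so the second fundamental form of a level set is the restriction of $\nabla^2w/|\nabla w|=g^++O(x)$.
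\end{proof}

\section{The distance function at infinity}\label{Sect:distance}

From now on $(X^n,g^+)$, $p$ and $t$ are as in Theorem \ref{main}. In this section we identify a neighborhood of $\partial X$ with $[0,x_0)\times\partial X$ by the flow of the $C^2$ vector field $\partial_x=\bar\nabla x/|dx|^2_{\bar g}$.

\begin{lem}\label{extension}
The function $f=2e^{-t}/x$ extends to a positive continuous function on $\overline X$.
\end{lem}

\begin{proof}
Along a unit speed geodesic from $p$, the function $z=w'-w$ satisfies $z'+z=w''-w=O(1)$ by \eqref{hess}. Also $|z(0)|\leq|\nabla w|(p)+w(p)$. Hence $z$ is bounded, independently of the geodesic.

The Lipschitz function $t$ is differentiable almost everywhere, and at such points $\nabla t$ is the velocity of a minimizing geodesic from $p$. So, almost everywhere in the collar,
\[
\partial_xt=-\frac{g^+(\nabla w,\nabla t)}{|dx|^2_{\bar g}}=-\frac{w+z}{|dx|^2_{\bar g}}=-\frac1x+O(1).
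\]
That is, $|\partial_x\log f|\leq C$. It follows that
\[
|\log f(x,y)-\log f(x',y)|\leq C|x-x'|\quad\text{for }0<x,x'<x_0,
\]
first for almost every $y\in\partial X$ by Fubini's theorem, and then for all $y$ by continuity. Thus the continuous functions $\log f(x,\cdot)$ converge uniformly as $x\to0$.
\end{proof}

\begin{lem}\label{balls}
We have $\int_{\partial X}f^m\,dv[\hat g]\leq\omega_m\Theta$.
\end{lem}

\begin{proof}
In the collar $dv[g^+]=x^{-m-1}J\,dx\,dv[\hat g]$, where $J$ is continuous and $J(0,\cdot)=1$. Put $\eta=2e^{-T}$, so that $B_{g^+}(p,T)=\{xf>\eta\}$. The substitution $x=\eta s$ gives
\[
\eta^m\Vol(B_{g^+}(p,T))\geq\int_{\partial X}\int_0^{x_0/\eta}\mathbf 1_{\{sf(\eta s,y)>1\}}\,J(\eta s,y)\,\frac{ds}{s^{m+1}}\,dv[\hat g].
\]
Let $T\to\infty$. Since $\eta^m\Vol(B_{g_{\mathbb H}}(0,T))\to\omega_m/m$, the left side tends to $\omega_m\Theta/m$. By Fatou's lemma,
\[
\frac{\omega_m\Theta}m\geq\int_{\partial X}\int_{1/f(0,y)}^\infty\frac{ds}{s^{m+1}}\,dv[\hat g]=\frac1m\int_{\partial X}f^m\,dv[\hat g].\qedhere
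\]
\end{proof}

\section{Estimates of the scalar curvature at nearest points}\label{Sect:nearest}

We begin with a fact that uses only the lower bound on the Ricci curvature.

\begin{lem}\label{nearest}
Let $\Sigma\subset X\setminus\{p\}$ be a smooth compact hypersurface without boundary, and let $\gamma:[0,\ell]\to X$ be a shortest unit speed geodesic from $p$ to $\Sigma$. Suppose that at $q=\gamma(\ell)$ the mean curvature $H$ of $\Sigma$ for the normal $\nu=\gamma'(\ell)$ is nonnegative. Then the scalar curvature of $\Sigma$ satisfies
\[
R_\Sigma(q)\leq\frac{m(m-1)}{\sinh^2\ell}+R[g^+](q)+n(n-1).
\]
\end{lem}

\begin{proof}
Let $A=\nabla\nu$ be the second fundamental form, so that $H=\operatorname{tr}A$. Take parallel orthonormal fields $E_1,\dots,E_m$ normal to $\gamma$, and put $j(s)=\sinh s/\sinh\ell$. Each field $jE_i$ comes from a variation through curves from $p$ to $\Sigma$, so the corresponding second variation of length is nonnegative. Summing over $i$ gives
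\begin{align*}
H&\leq\int_0^\ell\big(m(j')^2-j^2\Ric(\gamma',\gamma')\big)\,ds\\
&\leq m\int_0^\ell\big((j')^2+j^2\big)\,ds=m\coth\ell.
\end{align*}
Since $H\geq0$ and $|A|^2\geq H^2/m$, the Gauss equation at $q$ yields
\begin{align*}
R_\Sigma&=R[g^+]-2\Ric(\nu,\nu)+H^2-|A|^2\\
&\leq R[g^+]+2m+m(m-1)\coth^2\ell.
\end{align*}
Now use $\coth^2\ell=1+\sinh^{-2}\ell$ and $2m+m(m-1)=n(n-1)$.
\end{proof}

Applied to level sets of defining functions, this gives the key step.

\begin{prop}\label{one-point}
Let $M$ be a component of $\partial X$. For every $\phi\in C^\infty(M)$ there is a point of $M$ at which
\begin{equation}\label{touch}
e^{2\phi}R[e^{2\phi}\hat g]\leq m(m-1)f^2.
\end{equation}
\end{prop}

\begin{proof}
Extend $\phi$ smoothly to $\overline X$ and consider the defining function $\rho=e^\phi x$. Take a smooth collar $[0,\epsilon_0)\times M$, not containing $p$, whose first coordinate is $\rho$. Let $h_\epsilon$ be the metric induced by $\rho^2g^+$ on $\Sigma_\epsilon=\{\epsilon\}\times M$. Because $\rho^2g^+$ is $C^2$ up to the boundary, $h_\epsilon\to e^{2\phi}\hat g$ in $C^2(M)$. Hence $R[h_\epsilon]\to R[e^{2\phi}\hat g]$ uniformly as $\epsilon\to0$.

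Let $q_\epsilon$ be a point of $\Sigma_\epsilon$ nearest to $p$. A shortest geodesic from $p$ to $q_\epsilon$ does not meet $\Sigma_\epsilon$ earlier, so its final velocity is the normal pointing toward $M$. By Lemma \ref{hessian}, applied to $\rho$, the mean curvature for this normal is positive when $\epsilon$ is small. Thus Lemma \ref{nearest} applies. The metric induced by $g^+$ on $\Sigma_\epsilon$ is $\epsilon^{-2}h_\epsilon$, and $t(q_\epsilon)\to\infty$. So by \eqref{hyp} we have, at $q_\epsilon$,
\[
\epsilon^2R[h_\epsilon]\leq\big(m(m-1)+o(1)\big)\,4e^{-2t}.
\]
At this point $\epsilon=e^\phi x$ and $2e^{-t}=xf$. Dividing by $x^2$, we get
\[
e^{2\phi}R[h_\epsilon]\leq\big(m(m-1)+o(1)\big)f^2\quad\text{at }q_\epsilon.
\]
Along a sequence $\epsilon\to0$ the points $q_\epsilon$ converge in $\overline X$ to a point of $M$. By Lemma \ref{extension}, \eqref{touch} holds there.
\end{proof}

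It remains to choose $\phi$.

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{goal}. Consider the continuous function $V=R[\hat g]-m(m-1)f^2$ on a component $M$ of $\partial X$. Integrals and Laplacians below are taken with respect to $\hat g$.

Let $m\geq3$ and suppose that \eqref{goal} fails. By H\"older's inequality there is $\delta>0$ such that, for all $u\in C^\infty(M)$,
\begin{align*}
\int_M(c_m|du|^2+Vu^2)&\geq\Big(Y(\partial X,[\hat g])-m(m-1)\|f\|^2_{L^m(\partial X)}\Big)\|u\|^2_{L^{2m/(m-2)}}\\
&\geq2\delta\int_Mu^2.
\end{align*}
Choose a smooth function $Q$ with $V-\delta\leq Q\leq V$. Then the first eigenvalue of $-c_m\Delta+Q$ on $M$ is at least $\delta$. Its first eigenfunction $u$ may be taken positive, and is $C^2$ by elliptic regularity, since $\hat g$ is $C^2$ (cf. \cite[Chapters 6 and 8]{GT}). Therefore
\[
u>0\quad\text{and}\quad-c_m\Delta u+Vu>0\quad\text{on }M.
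\]
These inequalities survive a $C^2$-small perturbation of $u$, so we may assume that $u$ is smooth. For $e^{2\phi}=u^{4/(m-2)}$, the transformation law of scalar curvature gives
\[
e^{2\phi}R[e^{2\phi}\hat g]=\frac{-c_m\Delta u+R[\hat g]u}{u}>m(m-1)f^2
\]
everywhere on $M$. This contradicts Proposition \ref{one-point}.

If $m=2$ and \eqref{goal} fails, then $\int_MV>0$ for some component $M$. Choose a smooth $Q\leq V$ with mean value $\bar Q>0$, and solve $2\Delta\phi=Q-\bar Q$ with $\phi\in C^2(M)$. Then
\[
e^{2\phi}R[e^{2\phi}\hat g]-2f^2=V-2\Delta\phi\geq\bar Q>0.
\]
After smoothing $\phi$ we reach the same contradiction.

Thus \eqref{goal} holds. Together with Lemma \ref{balls} it gives
\[
Y(\partial X,[\hat g])\leq m(m-1)(\omega_m\Theta)^{2/m}=Y(\mathbb S^m,[g_{\mathbb S}])\,\Theta^{2/m},
\]
and \eqref{volume} follows from \eqref{BG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigidity}]
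The left side of \eqref{volume} equals $1$. Hence $b\equiv1$, which is the case of equality in the Bishop--Gromov theorem.
\end{proof}

\end{document}
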